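\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[square]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title{Symmetric Determinants for Formulas and\\ Weakly Skew Circuits: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grenet, Kaltofen, Koiran and Portier proved that, in characteristic other than~$2$, a polynomial computed by a weakly skew circuit with $m$ gates is the determinant of a symmetric matrix of dimension at most $2m+1$, each entry being an input of the circuit or one of $0,1,-1,1/2$. We give a short proof that needs no path sums, cycle covers or matrix inverses. It consists of one induction, in which each operation of the circuit adds one term to a linear recurrence, and of three elementary operations on a block determinant. The dimension obtained is $2e+3$, where $e<m$ counts only the additions and multiplications. The same argument therefore proves their separate theorem on formulas.
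\end{abstract}

\section{Introduction}

\subsection{Motivation}

Every real polynomial is the determinant of a symmetric matrix with affine linear entries. This was shown by \citet{HMV06}, in connection with linear matrix inequalities, and \citet{Qua12} gave an explicit construction whose dimension depends on the degree and on the number of variables. \citet{GKKP11} showed that the dimension can be made linear in the size of a formula or of a weakly skew circuit for the polynomial, over any field of characteristic other than~$2$. In particular, symmetric determinants are as expressive as general ones, up to a polynomial increase in dimension.

Their proof builds an undirected graph and determines all its cycle covers. The difficulty is that a new edge creates new paths between old vertices, so that several conditions on parities and matchings must be checked again at every gate. Formulas and weakly skew circuits are handled by different constructions.

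We replace the graph by a list of polynomials, each of which is a combination of the earlier ones. Extending such a list cannot spoil what has already been computed. Its defining equations form a triangular system, and the matrix is written down directly from this system. For instance, the equations $y-u_1=0$ and $x+u_1-u_2=0$ give $u_2=x+y$, and they can be read in the last two rows of
\[
x+y=\det\left[\begin{array}{cc|c|cc}
0&0&0&-1&1\\
0&0&1/2&0&-1\\\hline
0&1/2&0&y&x\\\hline
-1&0&y&0&0\\
1&-1&x&0&0
\end{array}\right].
\]

\vspace{1ex}
\noindent{\bfseries Organization.}
Section~\ref{sec:known} recalls earlier work and the definitions. The whole proof of the main theorem is in Section~\ref{sec:main}. Section~\ref{sec:green} adapts it to the model where multiplications by constants cost nothing. Section~\ref{sec:comp} compares it with the earlier proofs.

\subsection{Known results and definitions}
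\label{sec:known}

\citet{Val79} turned formulas into determinants by way of weighted paths in an acyclic digraph, now called an algebraic branching program. \citet{Tod92} and \citet{MP08} extended this to weakly skew circuits. The survey of \citet[Propositions 2.21 and 2.23]{Bur24} states that a weakly skew circuit with $e$ operations gives a branching program with $e+2$ vertices and a determinant of dimension $e+1$. The program may have parallel arcs, and its construction is written out there for formulas only.

In the symmetric case, \citet[Theorems 2 and 4]{GKKP11} obtain dimension $2e+3$ for a formula with $e$ operations and $2m+1$ for a weakly skew circuit with $m$ gates. Their Theorem~5, due to Mahajan and Nimbhorkar, symmetrizes a branching program for the determinant by splitting each vertex in two. \citet{SW21} give a short proof, by Schur complements, that symmetric representations exist; it does not bound the dimension in terms of a circuit.

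Two ideas below are borrowed. The first is to multiply by restarting a sub-computation from the value of the other factor, as in \citep{Val79,MP08}. The second is to obtain symmetry by pairing a triangular matrix with its transpose. This device belongs to the realization methods of \citep{HMV06,Qua12} and to the self-adjoint linearization of \citet{And13}, and \citet[Section 8]{She26} applies it to power sums. No result of these papers is assumed in our proof.

We fix a field $k$ of characteristic other than $2$ and a set $\bar x$ of variables.

\begin{definition}
An \emph{arithmetic circuit} is a finite acyclic digraph, whose vertices and arcs are called \emph{gates} and \emph{arrows}. An \emph{input} has no incoming arrow and carries a label in $k\cup\bar x$. Any other gate is a \emph{computation gate}: it is labelled $+$ or $\times$ and receives two arrows from its \emph{arguments}, which may coincide. Each gate $\alpha$ computes a polynomial $f_\alpha\in k[\bar x]$. An \emph{output} is a gate with no outgoing arrow. We allow any number of outputs, and a circuit \emph{computes} the polynomials at its outputs. The \emph{fat size} is the number of gates, and the \emph{skinny size} is the number of computation gates.
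\end{definition}

\begin{definition}
Let $C_\beta$ denote the sub-circuit formed by a gate $\beta$ and all the gates from which $\beta$ can be reached. A circuit is \emph{weakly skew} if each multiplication gate $\alpha$ has a distinguished argument $\beta$ such that exactly one arrow leaves $C_\beta$, namely one from $\beta$ to $\alpha$. We call $C_\beta$ the \emph{closed} sub-circuit of $\alpha$. A gate that lies in no closed sub-circuit is \emph{reusable}.
\end{definition}

A \emph{formula} is a circuit whose digraph is a tree directed towards its output. Formulas are weakly skew. Two facts follow at once from the definition. Outputs are reusable, since every gate of a closed sub-circuit has an outgoing arrow. The arguments of an output are reusable too, except for the distinguished argument of a multiplication, since only distinguished arrows leave closed sub-circuits.

\section{Formulas and weakly skew circuits}

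\subsection{Symmetric determinantal representation}
\label{sec:main}

\begin{theorem}\label{thm:main}
Let $f$ be computed by a weakly skew circuit of skinny size $e$ and fat size~$m$. Then $f=\det A$ for a symmetric matrix $A$ of dimension $2e+3\le 2m+1$, each entry of which is the label of an input or belongs to $\{0,1,-1,1/2\}$.
\end{theorem}

The inequality holds because the circuit has at least one input. Thus the statement contains both Theorem~4 and Theorem~2 of \citep{GKKP11}.

Let $S$ consist of $0$, $1$ and the labels of the inputs. A \emph{combination} of a list of polynomials $(u_0,\dots,u_j)$ is a sum $c_0u_0+\dots+c_ju_j$ with all $c_i\in S$. A \emph{chain} of length $e$ is a list $(u_0,\dots,u_e)$ in which $u_0=1$ and every later term is a combination of the terms before it. As $0\in S$, a combination of a list is also a combination of any longer list.

\begin{lemma}\label{lem:chain}
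A weakly skew circuit $C$ of skinny size $e$ has a chain of length $e$ such that $f_\alpha$ is a combination of this chain for every reusable gate $\alpha$.
\end{lemma}

\begin{proof}
We use induction on the number of gates, starting from the chain $(1)$ for the empty circuit. Remove from $C$ an output $\alpha$, together with its closed sub-circuit if it is a multiplication. What remains is a weakly skew circuit $C'$, in which the other reusable gates of $C$ are still reusable. Let $(u_0,\dots,u_r)$ be its chain. We only have to extend this chain so that $f_\alpha$ becomes a combination.
\begin{itemize}
\item If $\alpha$ is an input with label $x$, then $f_\alpha=x\,u_0$, and we append nothing.
\item If $\alpha=\beta+\gamma$, then $f_\beta$ and $f_\gamma$ are combinations of $(u_0,\dots,u_r)$. Append $u_{r+1}=f_\gamma$. Then $f_\alpha=f_\beta+1\cdot u_{r+1}$ is a combination.
\item If $\alpha=\beta\times\gamma$ with $C_\beta$ closed, let $(v_0,\dots,v_s)$ be the chain of $C_\beta$ given by induction. Append $f_\gamma v_0,\dots,f_\gamma v_s$. The first new term is $f_\gamma$, a combination of $(u_0,\dots,u_r)$. Multiplying by $f_\gamma$ the combinations that express $v_1,\dots,v_s$ and $f_\beta$, we get combinations that express the other new terms and $f_\alpha$.
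\end{itemize}
In each case we have appended one term for each computation gate removed.
\end{proof}

\begin{lemma}\label{lem:det}
Let $T$ be an $n\times n$ triangular matrix with diagonal entries $\pm1$, let $b,q,u$ be column vectors with $Tu+b=0$, and let $d$ be a scalar, all over a commutative ring. Then
\begin{equation}\label{eq:A}
\det\begin{bmatrix}0&q&T\tr\\ q\tr&d&b\tr\\ T&b&0\end{bmatrix}=(-1)^n\,(d+2q\tr u).
\end{equation}
\end{lemma}

\begin{proof}
Add to the middle column the first $n$ columns, multiplied by $u_1,\dots,u_n$. Do the same with the rows. Then exchange the first $n$ columns with the last $n$. The last two stages give
\[
\begin{bmatrix}0&q&T\tr\\ q\tr&d+2q\tr u&0\\ T&0&0\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}T\tr&q&0\\ 0&d+2q\tr u&q\tr\\ 0&0&T\end{bmatrix}.
\]
The second matrix is block triangular, $(\det T)^2=1$, and the exchange contributes $(-1)^n$.
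\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:chain}, $f$ is a combination of a chain $(u_0,\dots,u_e)$. Put $n=e+1$ and $u_n=(-1)^nf$. For $1\le j\le n$ we then have an equation
\[
c_{j,0}+c_{j,1}u_1+\dots+c_{j,j-1}u_{j-1}\pm u_j=0,\qquad c_{j,i}\in S.
\]
Together these read $Tu+b=0$, where $u=(u_1,\dots,u_n)\tr$, $b_j=c_{j,0}$, and $T$ is lower triangular with diagonal entries $\pm1$. Let $A$ be the matrix in~\eqref{eq:A} with $d=0$ and $q=(0,\dots,0,1/2)\tr$. It is symmetric, its dimension is $2n+1=2e+3$, and its entries lie in $S\cup\{-1,1/2\}$. By Lemma~\ref{lem:det}, $\det A=(-1)^nu_n=f$.
\end{proof}

\subsection{Multiplications by constants}
\label{sec:green}

The refined bounds of \citep{GKKP11} follow in the same way. In a \emph{weighted} circuit, each arrow carries an element of $k$ that multiplies the value it transmits. A gate is \emph{constant} if no input of its sub-circuit is labelled by a variable. Call a computation gate \emph{green} unless it is constant or is a multiplication with a constant argument. The \emph{green size} is the number of green gates. These are the computation gates left by the minimization procedure of \citep[Section 3.3]{GKKP11}, which we do not need to carry out.

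\begin{theorem}\label{thm:green}
Let $f$ be computed by a weighted weakly skew circuit of green size $e$. Then $f$ is the determinant of a symmetric matrix of dimension $2e+2$ with entries in $k\cup\bar x$. If some green gate is an addition and every element of $k$ is a square, dimension $2e+1$ suffices.
\end{theorem}

This implies the bound $2e+3$ for formulas and the bound $2(e+i)+1$ for circuits with $i$ variable inputs \citep[Theorems 3 and 6]{GKKP11}; when $i=0$, use the $1\times1$ matrix $(f)$. The constructions there also use products and quotients of the given constants as entries. This cannot be avoided, since $c^rx$ has green size $0$ for every $r$.

\begin{proof}
Take $S=k\cup\bar x$. We repeat the induction of Lemma~\ref{lem:chain}, with the same notation, to build a chain of length $e$ such that every reusable gate computes a \emph{scalar multiple} of a combination.
\begin{itemize}
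\item If $\alpha$ is an input or a constant gate, $f_\alpha$ is a scalar multiple of $u_0$ or of some $x\,u_0$. Append nothing.
\item If $\alpha$ is a green addition, then $f_\alpha=\lambda p+\lambda'p'$ with $\lambda,\lambda'\in k$ and combinations $p,p'$. Append $u_{r+1}=p'$. Then $f_\alpha$ equals $\lambda\bigl(p+(\lambda'/\lambda)u_{r+1}\bigr)$, or $\lambda'u_{r+1}$ if $\lambda=0$.
\item If $\alpha=\beta\times\gamma$ is not constant, then $f_\beta$ is a scalar multiple of a combination $p$ of $(v_0,\dots,v_s)$, and $f_\gamma$ is a scalar multiple of a combination $p'$ of $(u_0,\dots,u_r)$. If $\alpha$ is green, append $p'v_0,\dots,p'v_s$; then $pp'$ is a combination. Otherwise $f_\alpha$ is a scalar multiple of $p$ or of $p'$, and we append $v_1,\dots,v_s$, using $u_0$ in place of $v_0$.
\end{itemize}
One term is appended for each green gate removed. A variable appears as a coefficient only in the first case, on $u_0$. The other cases copy coefficients, add constant ones, and move the coefficient of $v_0$ to $p'v_0$ or to $u_0$. Hence each combination that we use has at most one variable coefficient, and a term that stems from an addition has only constant coefficients.

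Now $f$ is a scalar multiple of some $p=c_0+c_1u_1+\dots+c_eu_e$. Write the $e$ equations of the chain as $Tu+b=0$, and put $c=(c_1,\dots,c_e)\tr$. In~\eqref{eq:A}, take $(d,q)=(c_0,c/2)$ if $c_0$ is a variable, and $(d,q)=(2c_0,c)$ if it is not. The resulting matrix $A$ has dimension $2e+1$, entries in $k\cup\bar x$, and determinant $\pm p$ or $\pm2p$. So $f=\kappa\det A$ for some $\kappa\in k$, and we adjoin the diagonal block $(\kappa)$.

If $u_j$ stems from an addition, row $j$ and column $j$ of $A$ contain only constants. When $\kappa$ is a square, we may multiply both by $\sqrt\kappa$ instead of adjoining a block.
\end{proof}

\section{Comparison with earlier proofs}
\label{sec:comp}

The induction in \citep[Lemma 4]{GKKP11} keeps track of the parity of the graph, of its cycles and of its paths, of the uniqueness of certain cycle covers, and of a signed sum over the paths whose complement can be covered. Formulas need a second induction of the same kind. Lemma~\ref{lem:chain} replaces both. It has a single invariant, with no sign in it, and old gates never have to be examined again.

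The shortest route we know through earlier work is the following. Convert the circuit into a branching program as in \citep{MP08}. Identify its path sum with an entry of the inverse of a triangular matrix. Pair that matrix with its transpose and take a Schur complement. Finally, repair the parallel arcs and the signs, so that every entry is an allowed one. We claim no novelty for Lemma~\ref{lem:det}, which is the pairing step with the inverse left out: the chain itself is the vector that clears $b$.

The saving is in Lemma~\ref{lem:chain}. The usual construction attaches a vertex to the \emph{result} of each gate. We keep the result as a combination, and create a term only for an \emph{argument}, at the moment when it is used. Inputs therefore cost nothing, which is why one bound serves both formulas and circuits. Moreover, the second summand of an addition sits on a new term, so two coefficients are never added together. The parallel arcs that affect Valiant's construction (see \citep[Section 1.2]{GKKP11}) do not arise, and $x+y$ and $\beta+\beta$ are not special cases. In particular the entries $2$ and $-1/2$, which the construction of \citep{GKKP11} can produce although its statement does not list them, never occur in Theorem~\ref{thm:main}.

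The bound of Mahajan and Nimbhorkar is covered as well. Take a branching program without parallel arcs whose $N\ge2$ vertices all lie on paths from the source to the sink, and let $S$ contain $0$, $1$ and its weights. In topological order, the values at the vertices other than the sink form a chain of length $N-2$, and the value at the sink is a combination of it. The proof of Theorem~\ref{thm:main} gives dimension $2N-1$. The program of \citet{MV97} for the $n\times n$ determinant, in the form used in \citep[Theorem 5]{GKKP11}, has $N\le 2n^3+4$, so we recover the bound $4n^3+7$.

\section{Conclusion}

Table~\ref{tab:comp} lists the dimensions obtained here next to the original ones.

\begin{table}[htbp]
\centering
\begin{tabular}{|l||c|c|}
\hline
 & \citep{GKKP11} & This paper\\\hline\hline
Formula, skinny size $e$ & $2e+3$ & $2e+3$\\\hline
Weakly skew, skinny size $e$, fat size $m>e$ & $2m+1$ & $2e+3$\\\hline
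Formula, green size $e$ & $2e+3$ & $2e+2$\\\hline
Weakly skew, green size $e$, $i$ variable inputs & $2(e+i)+1$ & $2e+2$\\\hline
\end{tabular}
\caption{Dimensions of symmetric representations in characteristic other than $2$. For formulas with an addition, \citep{GKKP11} lowers the third line to $2e+2$ over $\mathbb R$ and $2e+1$ over $\mathbb C$. Over $\mathbb C$, Theorem~\ref{thm:green} gives $2e+1$ in the last two lines as soon as there is a green addition.}
\label{tab:comp}
\end{table}

The proof of Theorem~\ref{thm:main} divides only once, by $2$, so it holds over every commutative ring in which $2$ is invertible. Some such hypothesis is needed, since $xy+z$ has no symmetric determinantal representation over $\mathbb F_2$ \citep{GMT13}. The results of \citep{GKKP11} on characteristic~$2$ and the partial permanent are independent of the theorem proved here, and we have not treated them.

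\end{document}
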